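\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Iterated random walks in random scenery]{Iterated random walks in random scenery of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of processes on $\Z$ in which the first is a random walk and each of the others sums an independent random scenery along the path of its predecessor. For chains of any length we prove a joint functional limit theorem, whose limit is an iterated Kesten--Spitzer process. This settles a conjecture of Guillotin-Plantard, P\`ene and Watbled, who treated chains of length three. Steps and sceneries may lie in the normal domain of attraction of any stable laws with indices in $(1,2]$. We also obtain a local limit theorem for every iterate, and the scaling limit of a Matheron--de Marsily lattice in every dimension. For this lattice our estimates are uniform in the dimension, and the infinitely iterated walk has mean square displacement of order $t^{4/3}$.
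\end{abstract}

\maketitle

\section{Introduction}

This paper is about what happens when the construction of a random walk in random scenery is repeated. Let $X^1$ be a random walk on $\Z$ and let $\xi^1,\xi^2,\ldots$ be independent \emph{sceneries}, that is, i.i.d.\ families of integer variables indexed by $\Z$. Adding the values of $\xi^1$ met by $X^1$ gives a new path $X^2$ in $\Z$. Adding the values of $\xi^2$ met by $X^2$ gives $X^3$, and so forth.

Suppose for instance that $X^1$ begins with $(0,1,0,-1,0)$ and that $\xi^1$ equals $-1,1,1$ at the sites $-1,0,1$. Then $X^2$ begins with $(0,1,2,3,2,3)$, and the first increments of $X^3$ are the values of $\xi^2$ at these six positions.

A path that spreads over $n^H$ sites in $n$ steps visits each of them about $n^{1-H}$ times. If the scenery is centered with finite variance, the next path should therefore spread over $n^{1-H/2}$ sites. This suggests the exponents $\frac12,\frac34,\frac58,\frac{11}{16},\ldots$, which tend to $\frac23$.

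We prove that, with these exponents, any number of iterates converge jointly (Theorem \ref{thm1}), and that each of them obeys a local limit theorem (Theorem \ref{thm2}). Both results allow heavy tails. For the version of the chain that describes a walk on a randomly oriented lattice, we can also let the number of iterations go to infinity, and we find the exponent $\frac23$ with no logarithmic correction (Theorem \ref{thm3}).

Such chains describe transport by random shear flows, where the velocity in each direction is a random function of the previous coordinate. With two coordinates this is the model of Matheron and de Marsily for stratified porous media \cite{MM}, whose lattice version was studied in \cite{CP,GL}. Closing that chain into a cycle gives the randomly oriented Manhattan lattice, for which Redner \cite{R} predicted the exponent $\frac23$. Superdiffusive bounds for that lattice are in \cite{LTV} and transience is proved in \cite{BP}. We do not treat cycles here.

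The limit theorem for $X^2$ is due to Kesten and Spitzer \cite{KS} and Borodin \cite{Bo}, and the local limit theorem for $X^2$ to Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS}. Guillotin-Plantard, P\`ene and Watbled \cite{GPW} recently proved the joint convergence of $(X^1,X^2,X^3)$, answering a question of Le Borgne, together with a limit theorem for a three-dimensional oriented lattice. They left the higher iterates as a conjecture. As far as we know, no limit theorem was available for $X^j$ with $j\ge4$, and no local limit theorem for $j\ge3$.

To pass from one level to the next we use the method by which Bianchi, Lenci and P\`ene \cite{BLP}, building on \cite{KS}, handle the collision times of the L\'evy--Lorentz gas. The new process is written as a sum of the scenery against a modified local time. A martingale estimate replaces this by the ordinary local time. A conditional characteristic function then gives convergence \emph{jointly} with the underlying process, which is what an induction requires.

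The step can only be repeated if the new process is controlled at the scale of single sites. This is the main difficulty, since the iterates are not Markov and a change in one step alters their whole future. We overcome it by constructing, at every order, local modifications of the first walk whose effect cancels at all lower levels and shifts the top level by a fixed amount. We then show that such modifications are available very often. Extracting Bernoulli variables in order to prove a local limit theorem is a classical device \cite{Mc}. Local modifications of the walk serve this purpose for $X^2$ in \cite{CGPS}, and their frequent occurrence is in the spirit of Kesten's pattern theorem \cite{K}.

Section \ref{sec-setup} contains the definitions and the results. In Section \ref{sec-rescaled} we derive the results from a smoothing estimate, the Main Lemma, whose proof occupies Section \ref{sec-main}.

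\section{Setup}\label{sec-setup}

For $1<\beta\le2$, we say that an integer-valued random variable is of class $\mathcal D(\beta)$ if its support generates the group $\Z$ and its characteristic function $\phi$ satisfies
\begin{equation}\label{dom}
1-\phi(u)\sim\Psi(u):=|u|^\beta(\gamma_1+i\gamma_2\,\sgn\, u)\qquad(u\to0)
\end{equation}
with $\gamma_1>0$. Condition \eqref{dom} says that the variable is centered and in the normal domain of attraction of a $\beta$-stable law. For $\beta=2$ it means mean zero and finite positive variance. The condition on the support is only a normalization. The \emph{span} of the variable is the greatest common divisor of the differences of its possible values.

Fix $d\ge2$. Let $(\sigma_k,a^1_k,\ldots,a^{d-1}_k)$, $k\ge1$, be i.i.d.\ vectors in $\Z\times\{0,1\}^{d-1}$, which we call \emph{instructions}. We assume that $\sigma_1$ is of class $\mathcal D(\beta_0)$ and that $q_j:=\P(a^j_1=1)>0$. For $1\le j<d$, let $(\xi^j(y),\,y\in\Z)$ be i.i.d.\ variables of class $\mathcal D(\beta_j)$. The sceneries are independent of each other and of the instructions, and $\P$ is the joint, or annealed, law. The functions in \eqref{dom} are denoted $\phi_j,\Psi_j$, where the index $0$ refers to $\sigma_1$.

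The chain starts from $X^j_0:=0$ and evolves by
\begin{equation}\label{chain}
X^1_k:=X^1_{k-1}+\sigma_k,\qquad X^{j+1}_k:=X^{j+1}_{k-1}+a^j_k\,\xi^j(X^j_{k-1}).
\end{equation}
If $a^j_k=1$ we say that the site $X^j_{k-1}$ of $\xi^j$ is \emph{read} at step $k$. We assume throughout that one of the following holds.
\begin{itemize}
\item[(S)] \emph{Synchronous case}: all the $a^j_k$ are equal to $1$.
\item[(L)] \emph{Lazy case}: for each $j<d$ there are two instructions of positive probability that agree in $\sigma,a^1,\ldots,a^{j-1}$ and differ in $a^j$.
\end{itemize}
Case (S) is the iterated random walk in random scenery. Case (L) will cover oriented lattices.

Define the exponents
\begin{equation}\label{H}
H_1:=\frac1{\beta_0},\qquad H_{j+1}:=1-H_j+\frac{H_j}{\beta_j}.
\end{equation}
Then $\frac12\le H_1<1$, and $\frac12<H_j<1$ for $j\ge2$. When all indices equal $2$,
\begin{equation}\label{H2}
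H_j=\frac23+\frac13\Big(-\frac12\Big)^j .
\end{equation}

Let $\Delta^1$ be the L\'evy process with $\E[e^{iu\Delta^1(t)}]=e^{-t\Psi_0(u)}$. Let $W^j$ be stable random measures on $\R$ with $\E[\exp(i\int g\,dW^j)]=\exp(-\int\Psi_j(g(x))\,dx)$ for $g\in L^{\beta_j}(\R)$. All these objects are independent. We set recursively
\begin{equation}\label{Delta}
\Delta^{j+1}(t):=q_j\int_\R L^j_t(x)\,W^j(dx),
\end{equation}
where $L^j_t$ is the density of the occupation measure of $\Delta^j$ on $[0,t]$. The proof will show that $L^j_t$ exists, lies in $L^2(\R)$ and has bounded support, and that $\Delta^{j+1}$ has a continuous version. Finally, put
\[
\bar X^{j,n}(t):=n^{-H_j}X^j_{\lfloor nt\rfloor},\qquad t\ge0,
\]
and give the space $\D$ of c\`adl\`ag paths on $[0,\infty)$ the $J_1$ topology.

\begin{theorem}\label{thm1}
As $n\to\infty$, $(\bar X^{1,n},\ldots,\bar X^{d,n})$ converges in distribution in $\D^d$ to $(\Delta^1,\ldots,\Delta^d)$.
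\end{theorem}

For $0\le j<d$, fix a positive possible value $b_j$ and a negative possible value $-b'_j$ of $\xi^j(0)$, or of $\sigma_1$ if $j=0$. Let $p_1$ be the span of $\sigma_1$. Let $p_{j+1}$ be the span of $\xi^j(0)$ in case (S), and $1$ in case (L). Then $X^j_n\in nb_{j-1}+p_j\Z$, and $b_{j-1}$ is coprime to $p_j$.

\begin{theorem}\label{thm2}
For each $j\le d$, the variable $\Delta^j(1)$ has a bounded, uniformly continuous density $f_j$ with $f_j(0)>0$, and
\[
\lim_{n\to\infty}\ \sup_{x\in nb_{j-1}+p_j\Z}\big|n^{H_j}\P(X^j_n=x)-p_jf_j(n^{-H_j}x)\big|=0 .
\]
\end{theorem}

Now let the sceneries be uniform on $\{-1,1\}$. In $\Z^d$, leave the lines parallel to $e_1$ unoriented, and orient the line through $x$ parallel to $e_{j+1}$ according to $\xi^j(x_j)$. Let $(Y^1(t),\ldots,Y^d(t))$ be the walk from the origin that crosses each permitted edge at rate $1$. Thus $Y^1$ is a simple random walk of total rate $2$, and $Y^{j+1}$ jumps by $\xi^j(Y^j)$ at the rings of its own Poisson clock of rate $1$. The law of $Y^j$ does not depend on $d\ge j$. In the next two statements $H_j$ is given by \eqref{H2}, and $H_\infty:=\frac23$.

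\begin{corollary}\label{cor}
For every $d$, the processes $(n^{-H_j}Y^j(nt),\,t\ge0)$, $j\le d$, converge jointly in distribution to $\Xi^1,\ldots,\Xi^d$. Here $\Xi^1$ is a Brownian motion of variance $2t$, and $\Xi^{j+1}(t)$ is the integral of the local time of $\Xi^j$ at time $t$ against an independent standard white noise.
\end{corollary}

\begin{theorem}\label{thm3}
As $j\to\infty$, the law of $Y^j$ converges in total variation on bounded time intervals to the law of a process $Y^\infty$. There are absolute constants $c,C>0$ such that, for all $1\le j\le\infty$ and $t\ge1$,
\begin{gather*}
c\,t^{2H_j}\le\E[Y^j(t)^2]\le C\,t^{2H_j},\\
c\,t^{-H_j}\le\max_{x\in\Z}\P(Y^j(t)=x)\le C\,t^{-H_j}.
\end{gather*}
In particular, $\E[Y^\infty(t)^2]$ is of order $t^{4/3}$.
\end{theorem}

The walk $Y^\infty$ reproduces itself: running it through a fresh scenery and a fresh clock gives a process with the same law. We do not prove that it has a scaling limit. Nor do we prove an analogue of Theorem \ref{thm3} in case (S), where our constants depend on $j$.

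\section{Rescaled processes}\label{sec-rescaled}

For a given level $j$, define the local time and the number of readings,
\[
N_n(y):=\sum_{k=1}^n\one_{\{X^j_{k-1}=y\}},\qquad \cN_n(y):=\sum_{k=1}^na^j_k\,\one_{\{X^j_{k-1}=y\}},
\]
and put $R_n:=\#\{y:N_n(y)>0\}$ and $V_n:=\sum_yN_n(y)^2$. These quantities are independent of $\xi^j$, and
\begin{equation}\label{rwrs}
X^{j+1}_n=\sum_{y\in\Z}\cN_n(y)\,\xi^j(y).
\end{equation}
Conditioning in \eqref{rwrs} bounds the characteristic function of $X^{j+1}_n$ by $\E\prod_y|\phi_j(\theta\cN_n(y))|$. For large $\theta$ this bound depends on the arithmetic of the local times. The Main Lemma supplies a Gaussian factor that makes the arithmetic irrelevant.

\begin{lemma}[Main Lemma]\label{main}
Let $1\le j<d$ and $0<\eps_0<\frac12$. Put $\lambda_n:=n^{1/2}$ if $j=1$, and $\lambda_n:=n^{1/2-\eps_0}$ if $j\ge2$. Let $\psi_j:=(1+|\phi_j|)/2$. There are $c,C>0$ such that, for all $n\ge1$ and $|\theta|\le\pi/p_{j+1}$,
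\[
\big|\E[e^{i\theta X^{j+1}_n}]\big|\le e^{-c\theta^2\lambda_n^2}\;\E\Big[\prod_{y\in\Z}\psi_j(\theta\cN_n(y))\Big]+\frac Cn .
\]
\end{lemma}

\noindent\textbf{Convention.} The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Preliminary estimates}

We first record a stationarity property. For every $k$,
\begin{equation}\label{stat}
\parbox{0.84\textwidth}{the instructions after time $k$ and the shifted sceneries $\xi^i(X^i_k+\cdot)$, $i<d$, have the same joint law as the original instructions and sceneries.}
\end{equation}
Indeed, the instructions and $\xi^1,\ldots,\xi^{i-1}$ determine $X^i_k$. Given these data, $\xi^i(X^i_k+\cdot)$ still has the law of $\xi^i$, and \eqref{stat} follows by induction on $i$. In particular each $X^j$ has stationary increments.

For a law of class $\mathcal D(\beta)$ we have $|1-\phi(u)|\le C|u|^\beta$ on $\R$, so $|1-\prod_y\phi(um_y)|\le C|u|^\beta\sum_y|m_y|^\beta$ for real $m_y$. By the truncation inequality for characteristic functions, i.i.d.\ variables with this law satisfy
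\begin{equation}\label{tail}
\P\Big(\Big|\sum_ym_y\xi(y)\Big|\ge x\Big)\le Cx^{-\beta}\sum_y|m_y|^\beta,\qquad x>0.
\end{equation}

We shall use the following maximal inequality \cite[Thm.~10.2]{B}. Suppose that $U_0=0$, that $\gamma>1$, and that $\P(|U_k-U_l|\ge x)\le Dx^{-\beta}|k-l|^\gamma$ for all $k,l\le n$ and $x>0$. Then
\begin{equation}\label{max}
\P\Big(\max_{k\le n}|U_k|\ge x\Big)\le C_{\beta,\gamma}\,Dx^{-\beta}n^\gamma .
\end{equation}

Let $\omega$ be $2\pi$ divided by the span of $\xi^j(0)$. The function $|\phi_j|$ has period $\omega$, is less than $1$ outside $\omega\Z$, and $1-|\phi_j(u)|\sim\gamma_1|u|^{\beta_j}$ at $0$. So $\psi=\psi_j$ satisfies, with $\beta=\beta_j$,
\begin{equation}\label{psi}
0\le\psi(u)\le\exp\big(-c\,\dist(u,\omega\Z)^\beta\big).
\end{equation}
The second part of the next lemma adapts an argument of Esseen \cite{E}.

\begin{lemma}\label{integral}
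Assume \eqref{psi}. Let $(m_y)$ be a family of $R$ positive numbers with sum $m$ and sum of squares $V$, and let $\Pi(\theta):=\prod_y\psi(\theta m_y)$. For $u>0$, let $\mu$ be the sum of those $m_y$ that are at most $\omega/(2u)$. Then
\begin{align}
&\Pi(\theta)\le\exp\big(-c|\theta|^\beta\mu^\beta R^{1-\beta}\big)\qquad\text{for }|\theta|\le u,\label{int1}\\
&\int_{-u}^u\Pi(\theta)\,d\theta\le C\Big(\frac{R^{1-1/\beta}}m+u\Big(\frac V{m^2}\Big)^{1/\beta}\Big).\label{int2}
\end{align}
The constants depend only on those in \eqref{psi}.
\end{lemma}

\begin{proof}
If $m_y\le\omega/(2u)$ and $|\theta|\le u$, then $\psi(\theta m_y)\le\exp(-c|\theta|^\beta m_y^\beta)$. By H\"older's inequality these $m_y^\beta$ add up to at least $\mu^\beta R^{1-\beta}$. This proves \eqref{int1}, and also \eqref{int2} when $\mu\ge m/2$.

If $\mu<m/2$, the number $r$ of weights larger than $\omega/(2u)$ is at least $m^2/(4V)$, by Cauchy--Schwarz. By the inequality of arithmetic and geometric means, $\Pi(\theta)$ is at most the average of $\psi(\theta m_y)^r$ over these weights. For each of them,
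\[
\int_{-u}^u\psi(\theta m_y)^r\,d\theta\le\frac1{m_y}\Big(\frac{2um_y}\omega+1\Big)Cr^{-1/\beta}\le Cu\,r^{-1/\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We prove the following three assertions together, by induction on $j$.
\begin{itemize}
\item[(a)] $(\bar X^{1,n},\ldots,\bar X^{j,n})$ converges in distribution to $(\Delta^1,\ldots,\Delta^j)$.
\item[(b)] $\E[\max_{k\le n}|X^j_k|]\le Cn^{H_j}$.
\item[(c)] Theorem \ref{thm2} holds for $X^j$, except possibly for $f_j(0)>0$.
\end{itemize}
For $j=1$, (a) is Skorokhod's theorem \cite{S} and (c) is Gnedenko's local limit theorem \cite[Thm.~4.2.1]{IL}. Assertion (b) follows from \eqref{tail} and Doob's inequality in $L^\gamma$, with $1<\gamma<\beta_0$.

\medskip
\noindent\textbf{Notation.} We assume (a)--(c) at level $j<d$. We write $X:=X^j$, $Z:=X^{j+1}$, $h:=H_j$, $H:=H_{j+1}$, and drop the index $j$ from $\beta,q,\phi,\psi,\Psi,f$ and $L$.
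\medskip

By (b), (c) and \eqref{stat},
\begin{equation}\label{RV}
\E[R_n]\le Cn^h,\qquad\E[V_n]=\sum_{0\le k,l<n}\P(X_{|k-l|}=0)\le Cn^{2-h}.
\end{equation}
We rescale the number of readings by setting $\bar\cN^{\,n}_t(x):=n^{h-1}\cN_{\lfloor nt\rfloor}(\lceil n^hx\rceil)$, and define $\bar N^n_t$ from $N$ in the same way.

\begin{lemma}\label{loc}
For each $t$, the density $L_t$ exists a.s.\ and lies in $L^2(\R)$. For any $t_1,\ldots,t_l$, the functions $\bar\cN^{\,n}_{t_1},\ldots,\bar\cN^{\,n}_{t_l}$ converge in distribution in $L^2(\R)$ to $qL_{t_1},\ldots,qL_{t_l}$, jointly with each other and with the convergence in {\rm(a)}.
\end{lemma}

\begin{proof}
Put $m:=\lfloor nt\rfloor$. The terms of
\[
\cN_m(y)-qN_m(y)=\sum_{k=1}^m(a^j_k-q)\one_{\{X_{k-1}=y\}}
\]
are martingale differences for the filtration generated by all the sceneries and the first $k$ instructions. Hence
\[
\E\|\bar\cN^{\,n}_t-q\bar N^n_t\|_2^2=n^{h-2}q(1-q)m\longrightarrow0,
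\]
and it suffices to study $\bar N^n_t$.

For $g\in\D$ and $\eps>0$, let
\[
\Lambda(g,t,\eps)(x):=\frac1\eps\int_0^t\one_{\{x\le g(s)<x+\eps\}}\,ds .
\]
This is a continuous function of $(g,t,\eps)$ with values in $L^2(\R)$, because $J_1$ convergence implies convergence at almost every time. Let $r:=\lceil\eps n^h\rceil$ and $\Lambda^n_\eps:=\Lambda(\bar X^{j,n},m/n,rn^{-h})$. We claim that
\begin{equation}\label{moll}
\lim_{\eps\to0}\limsup_{n\to\infty}\E\|\bar N^n_t-\Lambda^n_\eps\|_2^2=0 .
\end{equation}

Let $\kappa$ be the autocorrelation of the function $\one_{\{0\}}-r^{-1}\one_{\{0,\ldots,r-1\}}$ on $\Z$. It is even and supported in $(-r,r)$, with $\sum\kappa=0$ and $\sum|\kappa|\le4$. With $e_k:=\E[\kappa(X_k)]$ we have
\begin{align*}
n^{2-h}\,\E\|\bar N^n_t-\Lambda^n_\eps\|_2^2&=\E\sum_y\Big(N_m(y)-\frac1r\sum_{z=0}^{r-1}N_m(y+z)\Big)^2\\
&=me_0+2\sum_{k=1}^{m-1}(m-k)e_k .
\end{align*}
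By (c), $|e_k|\le Ck^{-h}$. So for $\eta>0$ the terms with $k\le\eta n$ contribute at most $C\eta^{1-h}n^{2-h}+O(n)$.

Split the other indices into groups of $p_j$ consecutive ones. Making the weight $m-k$ constant in each group, and discarding an incomplete group, costs $O(n)$. Within a group the classes $kb_{j-1}+p_j\Z$ partition $\Z$. Let $\varpi$ be the modulus of continuity of $f$. By (c), uniformly in $k>\eta n$ and $|x|<r$,
\[
\Big|\sum_{i=0}^{p_j-1}\P(X_{k+i}=x)-p_jk^{-h}f(0)\Big|\le Ck^{-h}\big(\varpi(\eps\eta^{-h})+o(1)\big).
\]
Since $\sum\kappa=0$, the sum of the $e_k$ over a group obeys a bound of the same form. The $\limsup$ in \eqref{moll} is therefore at most $C(\eta^{1-h}+\varpi(\eps\eta^{-h}))$. Letting $\eps\to0$ and then $\eta\to0$ proves the claim.

By (a), any finite family of the functions $\Lambda^n_\eps$, for various $t$ and $\eps$, converges in distribution to the corresponding $\Lambda(\Delta^j,t,\eps)$, jointly with the paths. By \eqref{moll} and Fatou's lemma, $\Lambda(\Delta^j,t,\eps)$ is Cauchy in $L^2(\P\otimes dx)$ as $\eps\to0$. Its limit is the density $L_t$, since the measures $\Lambda(\Delta^j,t,\eps)\,dx$ converge weakly to the occupation measure. The lemma now follows from \eqref{moll} and the approximation theorem \cite[Thm.~3.2]{B}.
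\end{proof}

By Skorokhod's representation theorem we may realize the convergence in Lemma \ref{loc} almost surely. The paths $\bar X^{j,n}$ are then uniformly bounded on compact intervals, so the supports of the $\bar\cN^{\,n}_{t_i}$ stay in a bounded set. The convergence therefore also holds in $L^1(\R)$ and in $L^\beta(\R)$.

\begin{lemma}\label{step}
Assertions {\rm(a)} and {\rm(b)} hold at level $j+1$, and $\Delta^{j+1}$ has a continuous version.
\end{lemma}

\begin{proof}
Fix real numbers $\theta_1,\ldots,\theta_l$, and put $g_n:=\sum_k\theta_k\bar\cN^{\,n}_{t_k}$ and $g:=q\sum_k\theta_kL_{t_k}$. Condition on the instructions and on $\xi^1,\ldots,\xi^{j-1}$. By \eqref{rwrs} and \eqref{H}, the conditional expectation of $\exp(i\sum_k\theta_k\bar X^{j+1,n}(t_k))$ is
\[
\prod_y\phi(u_y),\qquad u_y:=n^{-h/\beta}g_n(yn^{-h}).
\]
In the almost sure realization, $g_n\to g$ in $L^\beta$. Each $|u_y|^\beta$ is the integral of $|g_n|^\beta$ over an interval of length $n^{-h}$. Hence $\max_y|u_y|\to0$, while $\sum_y|u_y|^\beta$ stays bounded. Also $\sum_y\Psi(u_y)=\int\Psi(g_n)$. By \eqref{dom} the product tends to $\exp(-\int\Psi(g))$. So for every bounded continuous $F$ on $\D^j$,
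\[
\E\Big[F(\bar X^{1,n},\ldots,\bar X^{j,n})\,e^{i\sum_k\theta_k\bar X^{j+1,n}(t_k)}\Big]\to\E\Big[F(\Delta^1,\ldots,\Delta^j)\,e^{i\sum_k\theta_k\Delta^{j+1}(t_k)}\Big].
\]

It remains to prove tightness and (b). H\"older's inequality gives $\sum_yN_n(y)^\beta\le n^{2-\beta}V_n^{\beta-1}$. By \eqref{tail}, \eqref{RV} and Jensen's inequality,
\[
\P(|Z_n|\ge x)\le Cx^{-\beta}n^{\beta H},\qquad\text{where }\beta H=1+(1-h)(\beta-1)>1 .
\]
By \eqref{stat} and \eqref{max}, the same bound holds for $\max_{k\le n}|Z_k|$. Since $\beta>1$, integration in $x$ gives (b). The bound also gives
\[
\limsup_{n\to\infty}\frac1\eta\,\P\Big(\max_{k\le\eta n+1}|Z_k|\ge\eps n^H\Big)\le C\eps^{-\beta}\eta^{\beta H-1},
\]
which vanishes as $\eta\to0$. As the increments are stationary, $(\bar X^{j+1,n})$ is tight and its limit points are continuous.
\end{proof}

\begin{lemma}\label{fourier}
Let $I_n(A)$ be the integral of $|\E[e^{i\theta Z_n}]|$ over $An^{-H}\le|\theta|\le\pi/p_{j+1}$. Then $\lim_{A\to\infty}\limsup_{n\to\infty}n^HI_n(A)=0$.
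\end{lemma}

\begin{proof}
We apply the Main Lemma, with $\eps_0<h-\frac12$ if $j\ge2$. Then $\lambda_n\ge n^{1-h}$ in all cases. For an integer $K\ge1$, let $\mu_n$ be the sum of those $\cN_n(y)$ that are at most $\omega\lambda_n/(2K)$. We first show that
\begin{equation}\label{light}
\lim_{\eta\to0}\limsup_{n\to\infty}\P(\mu_n<\eta n)=0 .
\end{equation}
If $h>\frac12$, then $\lambda_n/n^{1-h}\to\infty$. The omitted terms add up to at most $2KV_n/(\omega\lambda_n)$, which has mean $o(n)$. Thus $\mu_n/n\to q$ in probability.

If $h=\frac12$, then $j=1$, $\lambda_n=n^{1-h}$, and $\Delta^1$ is a Brownian motion. Let $\chi(v):=\min\{v,(\omega/(2K)-v)^+\}$ for $v\ge0$. Then $\mu_n/n\ge\int\chi(\bar\cN^{\,n}_1)$, which converges in distribution to $\int\chi(qL_1)$. This limit is a.s.\ positive, because Brownian local time is continuous, compactly supported and not identically zero. So \eqref{light} holds in both cases.

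Let $\Pi_n(\theta)$ be $\prod_y\psi(\theta\cN_n(y))$ on the event $\{\sum_y\cN_n(y)\ge qn/2\}$, and $0$ otherwise. The complement of this event has exponentially small probability, so
\begin{equation}\label{In}
I_n(A)\le\E\int_{|\theta|\ge An^{-H}}e^{-c\theta^2\lambda_n^2}\,\Pi_n(\theta)\,d\theta+\frac Cn .
\end{equation}
Put $F_n(k):=\int_{|\theta|\le k/\lambda_n}\Pi_n(\theta)\,d\theta$. By \eqref{int2}, \eqref{RV} and $\cN_n\le N_n$, for $k\ge1$ we have
\begin{equation}\label{Fn}
\E[F_n(k)^\beta]^{1/\beta}\le C\big(n^{h(1-1/\beta)-1}+kn^{h-1}n^{-h/\beta}\big)\le Ck\,n^{-H}.
\end{equation}

We split the expectation in \eqref{In} into three parts. By \eqref{Fn}, the region $|\theta|>K/\lambda_n$ contributes at most
\[
Cn^{-H}\sum_{k\ge K}(k+1)e^{-ck^2}.
\]
By \eqref{Fn} and H\"older's inequality, the region $|\theta|\le K/\lambda_n$ contributes, on $\{\mu_n<\eta n\}$, at most
\[
CKn^{-H}\,\P(\mu_n<\eta n)^{1-1/\beta}.
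\]
On $\{\mu_n\ge\eta n\}$ we use \eqref{int1} and $e^{-v}\le1/v$. The same region then contributes at most
\[
C(\eta n)^{-\beta}\,\E[R_n^{\beta-1}]\int_{An^{-H}}^\infty\theta^{-\beta}\,d\theta\le C\eta^{-\beta}A^{1-\beta}n^{-H}.
\]
Multiply by $n^H$, recall that $H<1$, and let $n\to\infty$, $A\to\infty$, $\eta\to0$ and $K\to\infty$, in this order.
\end{proof}

We can now close the induction. Let
\[
\varphi_n(v):=\E[e^{ivn^{-H}Z_n}]\,\one_{\{|v|\le\pi n^H/p_{j+1}\}}.
\]
By Lemma \ref{step}, $\varphi_n$ converges pointwise to the characteristic function of $\Delta^{j+1}(1)$. By Lemma \ref{fourier}, the limit is integrable and the convergence holds in $L^1(\R)$. Hence $\Delta^{j+1}(1)$ has a bounded, uniformly continuous density. For $x\in nb_j+p_{j+1}\Z$, Fourier inversion gives
\[
n^H\P(Z_n=x)=\frac{p_{j+1}}{2\pi}\int_\R e^{-ivxn^{-H}}\varphi_n(v)\,dv,
\]
and (c) follows at level $j+1$.

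Finally, at any level $j$ we have $V_n\ge n^2/R_n$, so (b) and Jensen's inequality give $\E[V_n]\ge cn^{2-H_j}$. If $f_j(0)$ were zero, (c) would give $\E[V_n]=o(n^{2-H_j})$. Thus $f_j(0)>0$, and both theorems are proved. \qed

\subsection{Oriented lattices}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $d+2$ equally likely instructions: one for each of the $d+1$ permitted moves, and one that does nothing. This is case (L). The walk $Y$ is the resulting chain evaluated along an independent Poisson process of rate $d+2$. Theorem \ref{thm1} and the law of large numbers give the limit $\Xi^j(t)=\Delta^j((d+2)t)$. Here $\Delta^1(t)$ has variance $2t/(d+2)$ and $q_j=1/(d+2)$. The local time of $\Xi^j$ at time $t$ is $q_jL^j_{(d+2)t}$, so $\Xi$ is as described.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In this proof all constants are absolute. Each $Y^j$ has stationary increments, by the argument for \eqref{stat}. For a given $j<\infty$, let $T_t(y)$ be the time spent at $y$ by $Y^j$ during $[0,t]$. Let $R_t$ be the number of visited sites, and $V_t:=\sum_yT_t(y)^2$. Given $Y^j$, the sites are read independent Poisson numbers of times, with means $T_t(y)$. Therefore
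\begin{align}
\E[Y^{j+1}(t)^2]&=t+\E[V_t],\label{var}\\
\E[e^{i\theta Y^{j+1}(t)}]&=e^{-t(1-\cos\theta)}\,\E\prod_y\cos\big(T_t(y)\sin\theta\big).\label{cf}
\end{align}
The exponential factor alone gives $\max_x\P(Y^{j+1}(t)=x)\le Ct^{-1/2}$, and $Y^1$ satisfies the same bound. Thus $\E[V_t]\le Ct^{3/2}$ at every level.

Let $A_j,B_j\in[1,\infty]$ be the smallest numbers such that $\E[Y^j(t)^2]\le A_j^2t^{2H_j}$ for $t\ge1$ and $\max_x\P(Y^j(t)=x)\le B_jt^{-H_j}$ for $t>0$. Both are finite for $j=1$. Since $\frac12\le H_j\le\frac34$, we have
\[
\E[V_t]\le2t\int_0^tB_js^{-H_j}ds\le8B_jt^{2H_{j+1}},
\]
and \eqref{var} gives $A_{j+1}\le3B_j^{1/2}$.

Next, $\E[R_t]\le CA_jt^{H_j}$ for $t\ge1$. For $j=1$ this is Doob's inequality. For $j\ge2$ we have $2H_j\ge\frac54$. With $n:=\lceil t\rceil$, apply \eqref{max} at integer times with $\beta=2$, $\gamma=\frac54$ and $D=A_j^2n^{2H_j-5/4}$. This gives $\E[\max_{k\le n}|Y^j(k)|]\le CA_jn^{H_j}$. The largest number of jumps in one of the $n$ unit intervals has mean at most $C\sqrt n$, and the bound on $R_t$ follows.

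Now integrate the modulus of \eqref{cf} over $[-\pi,\pi]$. The range $|\theta|\ge\pi/3$ contributes at most $Ce^{-t/2}$. In the remaining range we substitute $v=\sin\theta$, so that $1-\cos\theta\ge v^2/2$ and $d\theta\le2\,dv$. We write $e^{-tv^2/2}=\int_{|v|}^\infty tue^{-tu^2/2}du$ and apply \eqref{int2} with $\psi=|\cos|$ and $\beta=2$. For $t\ge1$ we obtain
\begin{align*}
\max_x\P(Y^{j+1}(t)=x)&\le Ce^{-t/2}+C\,\E\big[t^{-1}R_t^{1/2}+t^{-3/2}V_t^{1/2}\big]\\
&\le CA_j^{1/2}t^{-H_{j+1}}+Ct^{-3/4}.
\end{align*}
Hence $B_{j+1}\le CA_j^{1/2}$. We have shown that
\[
\max(A_{j+1},B_{j+1})\le C\max(A_j,B_j)^{1/2},
\]
so both sequences are bounded. This proves the two upper bounds for finite $j$.

To construct $Y^\infty$, take independent clocks and sceneries indexed by the integers $i\le0$. Realize $Y^j$ as level $0$ of a chain whose level $1-j$ is an independent random walk, and whose level $i>1-j$ is driven by level $i-1$ through clock $i$ and scenery $i$. Compare the chains for $j$ and $j+1$. At a level $i>1-j$ they can first disagree only at a ring of clock $i$ that comes after their first disagreement at level $i-1$. A disagreement at level $0$ by time $t$ thus requires $j-1$ given clocks to ring in a given order during $[0,t]$. This has probability at most $t^{j-1}/(j-1)!$, which is summable. So level $0$ a.s.\ stabilizes on bounded intervals. This gives the convergence in total variation. The upper bounds pass to $Y^\infty$, the one on the second moment by Fatou's lemma, and $\E[Y^\infty(t)^2]\ge t$ because $Y^\infty$ is itself driven by the stabilized level $-1$.

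The lower bounds follow from the upper ones, for every $j\le\infty$. By Chebyshev's inequality, at most $Ct^{H_j}$ sites carry half of the law of $Y^j(t)$, so one of them has probability at least $ct^{-H_j}$. Conversely, $\P(|Y^j(t)|\le r)\le C(2r+1)t^{-H_j}$ gives $\E[Y^j(t)^2]\ge ct^{2H_j}$ once $t$ exceeds an absolute constant. For smaller $t\ge1$ we use $\E[Y^j(t)^2]\ge t$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec-main}

The proof has three parts. We construct the local modifications, show that they can be made at many times, and use them to extract a binomial variable from $X^{j+1}_n$. From Section \ref{sec-rescaled} we use only \eqref{rwrs} and \eqref{stat}.

\subsection{Switches}

A \emph{word} is a finite sequence of instructions, each of positive probability. A \emph{pattern} for $\xi^i$ is a map $\pi_i$ from a finite set $D_i\subset\Z$ to the possible values of $\xi^i(0)$.

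\begin{definition}
A \emph{switch} of order $j$ and gap $\delta\ne0$ consists of two words $w,w'$ of the same length and patterns $\pi_1,\ldots,\pi_j$ with the following properties. Run \eqref{chain} from the origin in sceneries that extend the patterns. Then both words read $\xi^i$ only in $D_i$, for $i\le j$. They lead to the same final values of $X^1,\ldots,X^j$. The final value of $X^{j+1}$ under $w$, minus that under $w'$, equals $\delta$.
\end{definition}

\begin{lemma}\label{exist}
For each $j<d$ there are finitely many switches of order $j$ such that $p_{j+1}$ is an integer combination of their gaps.
\end{lemma}

\begin{proof}
In case (L), use the two instructions of the hypothesis as words of length one, with all $D_i=\{0\}$. Every nonzero possible value of $\xi^j(0)$ is then a gap, and these values generate $\Z$.

In case (S), a word is a sequence of possible values of $\sigma_1$. We define a \emph{$j$-bridge} to consist of two words of the same length $\ell$, positive integers $z_1,\ldots,z_j$, and patterns $\pi_i$ on $[0,z_i)$ for $i<j$, such that both words give
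\[
0\le X^i_k<z_i=X^i_\ell\qquad\text{for all }0\le k<\ell,\ i\le j .
\]
Its \emph{defect} $v(y)$ is the local time $N_\ell(y)$ of $X^j$ under the first word minus that under the second.

Two $j$-bridges can be concatenated, by concatenating their words and placing their patterns side by side. No conflict arises, since each bridge stays in its own intervals. Let $\mathsf E$ be the $j$-bridge in which both words are the single step $b_0$, with $z_i=b_{i-1}$ and $\pi_i\equiv b_i$.

We claim that for each $j$ there is a $j$-bridge whose defect takes the value $\pm1$ at some site. This implies the lemma. Indeed, adding any pattern $\pi_j$ on $[0,z_j)$ produces a switch with gap $\sum_yv(y)\pi_j(y)$, unless this sum is zero. By changing $\pi_j$ at the distinguished site we can change the sum by any difference of two possible values of $\xi^j(0)$. These differences generate $p_{j+1}\Z$.

For $j=1$, take the words $(b_0,-b_0')$ and $(-b_0',b_0)$, each preceded and followed by $m$ steps $b_0$, where $mb_0>b_0'$. They form a $1$-bridge with defect $\one_{\{(m+1)b_0\}}-\one_{\{mb_0-b_0'\}}$.

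Now let $\mathsf B$ be a $j$-bridge as in the claim, and let $\bar{\mathsf B}$ be the same bridge with its words exchanged. Choose a pattern $\pi$ on $[0,z_j)$ such that $\delta:=\sum_yv(y)\pi(y)\ne0$. Exchanging $\mathsf B$ and $\bar{\mathsf B}$ if necessary, assume $\delta>0$. Write $b:=b_j$ and $b':=b'_j$, and consider the concatenation
\[
\mathsf E^m\ \mathsf B\ \big(\mathsf E^m\,\mathsf E\,\mathsf E^m\big)\ \bar{\mathsf B}\ \mathsf E^m .
\]
Each factor reads $\xi^j$ on its own interval. Prescribe $\xi^j$ to be a translate of $\pi$ on the intervals of $\mathsf B$ and $\bar{\mathsf B}$, to be $-b'$ on the interval of the central $\mathsf E$, and to be $b$ on the others.

Compare the two resulting paths of $X^{j+1}$. The first gains $\delta$ on the second across $\mathsf B$ and loses $\delta$ across $\bar{\mathsf B}$, so they end at the same point. Their oscillations within $\mathsf B$ and $\bar{\mathsf B}$ are bounded independently of $m$, and both begin and end with $m$ steps equal to $b$. For large $m$ we therefore have a $(j+1)$-bridge.

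It remains to examine its defect. Let $x_*$ be the position of the second path just before the central step. During the part in parentheses this path steps from the sites of the two progressions
\[
\{x_*-rb:0\le r\le m\},\qquad\{x_*-b'+rb:0\le r<m\}.
\]
Let $\nu$ be the sum of their indicator functions. In this part the first path is the translate of the second by $\delta$. Outside it, both paths stay at distance at least $mb-C$ from $x_*$. So at any fixed distance from $x_*$, and for large $m$, the new defect is $\nu(y-\delta)-\nu(y)$.

If $b$ does not divide $\delta$, take $y=x_*-rb$ with a fixed $r>b'/b$. Then $\nu(y)=1$ and $\nu(y-\delta)=0$. If $b$ divides $\delta$, take $y=x_*-b'$. The second progression contains $y$ but not $y-\delta$, and the first contains both or neither. In each case the defect at $y$ is $-1$, which proves the claim.
\end{proof}

\subsection{Frequency of switches}

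Fix a switch of order $j$, with words $w,w'$ of length $\ell$. Color every site of every scenery red or blue by independent fair coins. Red sites will carry the patterns, and the values at blue sites will be kept as a separate source of randomness. Property \eqref{stat} also holds for the colored sceneries.

Let $G_0$ be the set of times $k\in\ell\N$ such that the instructions $k+1,\ldots,k+\ell$ form $w$ or $w'$. For $1\le i\le j$, let $G_i$ be the set of $k\in G_{i-1}$ such that, for all $y\in D_i$, the site $X^i_k+y$ of $\xi^i$ is red and has the value $\pi_i(y)$. Put $M_n:=\#(G_j\cap[0,n-\ell])$.

\medskip
\noindent\textbf{Notation.} A sequence of events holds \emph{with overwhelming probability} (w.o.p.) if the complements have probability $O(n^{-r})$ for every $r$.

\begin{lemma}\label{many}
There is $c>0$ such that $M_n\ge c\lambda_n^2$ w.o.p.
\end{lemma}

\begin{proof}
We use two facts. The first is the Kolmogorov--Rogozin inequality, see \cite{E}: a sum of $s$ independent integer variables, each with largest atom at most $1-c$, has largest atom at most $C(cs)^{-1/2}$.

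The second is elementary. Suppose that each of $U_1,\ldots,U_{2m}$ has conditional atoms at most $1/(16m)$, given the previous ones. Then each repeats an earlier value with conditional probability at most $1/8$, so
\begin{equation}\label{distinct}
\P\big(\#\{U_1,\ldots,U_{2m}\}\le m\big)\le\tbinom{2m}m8^{-m}\le2^{-m}.
\end{equation}

We prove the following statements in the order $(P_0),(Q_0),(P_1),\ldots,(P_j)$.
\begin{itemize}
\item[$(P_i)$] For every $\eps>0$, w.o.p.\ each interval $[k,k+n^\eps]$ with $0\le k\le n$ meets $G_i$.
\item[$(Q_i)$] For some $\alpha\in(0,1)$, w.o.p.\ $X^{i+1}$ takes at least $n^\alpha$ values on $G_i\cap[0,n]$.
\end{itemize}

\emph{Level $0$.} Statement $(P_0)$ holds because the blocks of instructions are i.i.d. For $(Q_0)$, let $m:=\lfloor n^{1/5}\rfloor$ and $U_r:=X^1_{r\ell m^3}$. The conditional atoms are $O(m^{-3/2})$. By \eqref{distinct}, w.o.p.\ the walk $(X^1_k,\,k\in\ell\N)$ visits at least $m$ sites by time $n$. Its first visits to new sites are stopping times. Given the past, each of them belongs to $G_0$ with the same positive probability. By the binomial large deviation bound, w.o.p.\ at least $cm$ of the first $m$ do. This proves $(Q_0)$.

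\emph{$(Q_{i-1})$ implies $(P_i)$.} Condition on the instructions and on the colored sceneries of index less than $i$. This determines $G_{i-1}$ and $X^i$. W.o.p.\ we can choose $cn^\alpha$ times $k\in G_{i-1}\cap[0,n]$ for which the sets $X^i_k+D_i$ are disjoint. These times belong to $G_i$ independently, with a fixed positive probability. So $G_i$ meets $[0,n]$ w.o.p. Apply this with $\lfloor n^\eps/2\rfloor$ in place of $n$. Then \eqref{stat} and a union bound over starting times in $\ell\N$ give $(P_i)$.

\emph{$(Q_{i-1})$ and $(P_i)$ imply $(Q_i)$.} By $(Q_{i-1})$, w.o.p.\ $X^i$ visits at least $cn^\alpha$ sites by time $n/4$. Given the past, a newly visited site is read at the next step with probability $q_i$. The colors of $\xi^i$ are independent of which of its sites are read. Hence w.o.p.\ at least $cn^\alpha$ blue sites of $\xi^i$ are read by time $n/2$. Put $m:=\lfloor n^{\alpha/5}\rfloor$. By $(P_i)$, w.o.p.\ every interval $[k,k+m]$ with $k\le n$ meets $G_i$.

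Condition on the instructions, the colored sceneries of index less than $i$, the colors of $\xi^i$, and its values at red sites. This determines $G_i$, the readings of $\xi^i$, and the two events just described, which we assume to hold. The blue values of $\xi^i$ remain i.i.d.

For $1\le r\le2m$, let $k_r$ be the first element of $G_i$ by which at least $(2r-1)m^3$ distinct blue sites have been read, and let $k_0:=0$. For large $n$ we have $4m^4\le cn^\alpha$, so all the $k_r$ exist and are at most $n$. At most one site is read per step, so at most $(2r-1)m^3+m\le2rm^3$ blue sites are read by time $k_r$. Consequently at least $m^3$ blue sites are read for the first time in $(k_{r-1},k_r]$.

Put $U_r:=X^{i+1}_{k_r}$. The blue values read by time $k_{r-1}$ determine $U_1,\ldots,U_{r-1}$. Given these values, \eqref{rwrs} expresses $U_r$ as a constant plus a sum of at least $m^3$ independent scenery values with positive integer coefficients. Its conditional atoms are therefore $O(m^{-3/2})$, and \eqref{distinct} gives $(Q_i)$.

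For $j\ge2$ the lemma follows from $(P_j)$ with $\eps=2\eps_0$.

For $j=1$ we need a linear bound. Let $T(y)$ be the number of $k\in G_0\cap[0,n-\ell]$ with $X^1_k=y$. W.o.p.\ $\sum_yT(y)\ge cn$. The Markov property and $\P(X^1_k=0)\le Ck^{-1/2}$ give $\E[N_n(0)^r]\le C_rn^{r/2}$ for all $r$. A union bound over times of first visit then shows that w.o.p.\ $\max_yN_n(y)\le n^{3/4}$, and so $\sum_yT(y)^2\le n^{7/4}$.

Condition on instructions with these two properties. Then $M_n$ is the sum of $T(y)$ over those $y$ for which $y+D_1$ carries a red copy of $\pi_1$, and its mean is at least $cn$. Changing the color and the value of one site $z$ changes $M_n$ by at most $\sum_{y\in z-D_1}T(y)$. The squares of these bounds add up to at most $Cn^{7/4}$. By the bounded differences inequality \cite{McD}, $M_n$ is less than half its mean with probability at most $\exp(-cn^{1/4})$.
\end{proof}

\subsection{The Gaussian factor}

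We keep the same switch, with gap $\delta$. Fix $\xi^1,\ldots,\xi^{j-1}$, all the colors, and the red values of $\xi^j$. Then $G_j\cap[0,n-\ell]$ is a function of the first $n$ instructions.

Suppose that we exchange $w$ and $w'$ in the block following a time $k\in G_j\cap[0,n-\ell]$. By the definition of a switch, $X^1,\ldots,X^j$ are unchanged outside the time interval $(k,k+\ell)$. In particular $G_j$ is unchanged. Within the block only red sites of $\xi^j$ are read, so $\cN_n(y)$ is unchanged at every blue site $y$. The value of $X^{j+1}_n$ changes by $\pm\delta$.

These exchanges thus partition the sequences of $n$ instructions into classes with $2^{M_n}$ elements. Let $\mathcal H$ be the $\sigma$-algebra generated by the data fixed above and by the class. The instructions have a product law. Hence, given $\mathcal H$, the $M_n$ blocks equal $w$ independently, each with probability
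\[
\varrho:=\frac{\P(w)}{\P(w)+\P(w')}\in(0,1).
\]
The blue values of $\xi^j$ are i.i.d.\ and independent of these choices. By \eqref{rwrs},
\[
\big|\E[e^{i\theta X^{j+1}_n}\mid\mathcal H]\big|=\big|1-\varrho+\varrho e^{i\theta\delta}\big|^{M_n}\prod_{y\ \mathrm{blue}}|\phi_j(\theta\cN_n(y))| .
\]

The first factor is at most $\exp(-cM_n\,\dist(\theta\delta,2\pi\Z)^2)$. By Lemma \ref{many} we may replace $M_n$ by $c\lambda_n^2$, at a cost of $C/n$ in expectation. The colors of $\xi^j$ are independent of $\cN_n$, and averaging over them turns the product into $\prod_y\psi_j(\theta\cN_n(y))$. Therefore, for every $\theta$,
\begin{equation}\label{oneswitch}
\big|\E[e^{i\theta X^{j+1}_n}]\big|\le e^{-c\lambda_n^2\dist(\theta\delta,2\pi\Z)^2}\,\E\Big[\prod_y\psi_j(\theta\cN_n(y))\Big]+\frac Cn .
\end{equation}

Finally, let $\delta_1,\ldots,\delta_r$ be the gaps from Lemma \ref{exist}, and write $p_{j+1}=\sum_sk_s\delta_s$ with $k_s\in\Z$. For $|\theta|\le\pi/p_{j+1}$,
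\[
p_{j+1}|\theta|=\dist(p_{j+1}\theta,2\pi\Z)\le\sum_s|k_s|\,\dist(\theta\delta_s,2\pi\Z).
\]
So one of these finitely many switches satisfies $\dist(\theta\delta_s,2\pi\Z)\ge c|\theta|$. Applying \eqref{oneswitch} to it proves the Main Lemma. \qed

\end{document}
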